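\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pt}{\partial_t}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

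\title[Euler equations on convex domains and rectangles]
{Short proofs for the Euler equations on planar convex domains and rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bardos, Di Plinio and Temam showed that the Euler system on a bounded convex planar domain, with data of vorticity in $L^p$, $\frac43<p\le 2$, has a solution satisfying the equations almost everywhere. On a rectangle they also covered $2<p\le\infty$, with uniqueness for $p=\infty$. We give short proofs of both theorems in full.

Existence comes from one polygonal scheme, in which the vorticity is carried by smooth compactly supported fields. Uniqueness comes from smoothing one velocity with the heat kernel and applying the linear Gronwall lemma. It needs no $\mathrm{BMO}$ estimate, no growth rate of $L^p$ constants and no particle trajectories.
\end{abstract}

\maketitle

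\section{Introduction}\label{s1}

Let $\Omega\subset\R^2$ be open, bounded and convex, and let $T>0$. The velocity $\bu$ and the pressure $\pi$ of an ideal incompressible fluid confined to $\Omega$ and driven by a force $\bff$ obey
\begin{equation}\label{P}\tag{P}
\begin{cases}
\pt\bu+(\bu\cdot\nabla)\bu+\nabla\pi=\bff,\qquad \dv\bu=0 & \text{in }\Omega\times(0,T),\\
\bu\cdot\mathbf n=0 & \text{on }\partial\Omega\times(0,T),\\
\bu(\cdot,0)=\bu_0 & \text{in }\Omega.
\end{cases}
\end{equation}
The boundary is not assumed smooth, and the boundary condition is taken in the weak sense of Section \ref{s2}.

On smooth domains, existence and uniqueness for bounded vorticity are due to Yudovich \cite{Yu}. Weak solutions were constructed on convex domains by Taylor \cite{Tay}, and on much rougher ones by G\'erard-Varet and Lacave \cite{GL}. Motivated by the primitive equations, Bardos, Di Plinio and Temam \cite{BDT} proved two theorems. The first gives, on any bounded convex domain and for $\frac43<p\le2$, a solution with $L^p$ vorticity for which each term of \eqref{P} is an integrable function. The second extends this to $2<p\le\infty$ on a rectangle, and adds uniqueness when $p=\infty$. Uniqueness has since been proved for domains with non-obtuse corners \cite{LMW,DT}; see \cite{AN} for later work on rough domains.

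The purpose of this note is to reprove the two theorems of \cite{BDT} by simpler means. They are Theorems \ref{T1} and \ref{T2} below.

The existence proofs of \cite{Tay,GL,BDT} approximate $\Omega$ by smooth domains and invoke the global theory of smooth Euler flows on each. We stay in $\Omega$ and imitate Peano's proof for ordinary differential equations. On each short time interval, the vorticity is transported by a fixed divergence free \emph{test} field close to the current velocity. Such a field vanishes near the boundary and has a smooth flow, so the approximate solution is explicit. One passage to the limit then covers both theorems. The closest construction we know is the time-stepping argument of Crippa and Stefani \cite{CS}. They first treat bounded vorticity and reach $p>2$ by a second limit, under pointwise bounds on the Biot--Savart kernel that fail at an obtuse corner. With test fields, compactness of the Biot--Savart operator is enough.

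The uniqueness proofs for domains with corners take one of two routes. Yudovich's energy method, followed in \cite{BDT,DT}, requires $\|\nabla\bu\|_{L^p}=O(p)$ as $p\to\infty$. This is obtained in \cite{BDT} from a $\mathrm{BMO}$ estimate for the Dirichlet problem, and in \cite{DT} from weighted singular integrals. The Lagrangian method of \cite{MP}, followed in \cite{LMW} and, on regular domains, in \cite{CS,DL}, compares the flows of two solutions. It requires a proof that every solution is transported by its flow. Reflecting a rectangle onto a torus removes the corners, but leaves Yudovich's theorem on the torus still to be proved.

We keep Yudovich's energy identity and the odd reflection used in \cite{BDT}. For each $N\ge1$, the heat kernel splits a velocity with bounded vorticity into a part with gradient $O(N)$ and a part of size $O(\e^{-N})$. After one integration by parts, the squared $L^2$ distance $Y$ between two solutions satisfies
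\[
Y'\le ANY+A\e^{-N},
\]
and it remains to let $N\to\infty$. The splitting is a form of the classical decomposition of a log-Lipschitz field into low and high frequencies \cite{Ch}. Such decompositions were applied to uniqueness and to the inviscid limit in the whole plane, through Littlewood--Paley theory, by Vishik \cite{Vi} and by Cozzi and Kelliher \cite{CK}. Our point is that the smooth part need satisfy no equation and no boundary condition, so a few lines suffice.

No result on the Euler equations or on transport by rough fields is used. Beyond textbook functional analysis we quote two linear elliptic results. Theorem \ref{T1} uses Fromm's estimates for convex domains \cite{Fr}, on which \cite{BDT} also relies. Theorem \ref{T2} needs only the periodic Calder\'on--Zygmund inequality at a fixed exponent, and its uniqueness part needs no singular integral bound at large exponents.

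\subsection*{Plan of the paper}
Sections \ref{s2} and \ref{s3} treat the Biot--Savart law, first on convex domains and then on rectangles. The vorticity equation is solved in Section \ref{s4}. The two theorems are stated and proved in Section \ref{s5}. Section \ref{s6} comments on the exponent $\frac43$ and on other domains.

\subsection*{Notation}
Function spaces are over $\Omega$ unless stated otherwise, and boldface marks vector fields. We write $\D=\C_c^\infty(\Omega)$, $p'=p/(p-1)$, $(a,b)=\int_\Omega a\cdot b$, and $\|\cdot\|_p$ for the $L^p$ norm. The space $L^p$ with its weak topology is $L^p_{\mathrm w}$, and $W^{-1,r}$ is the dual of $W^{1,r'}_0$. We set
\[
\bv^\perp=(-v_2,v_1),\qquad \nabla^\perp=(-\partial_2,\partial_1),\qquad \curl\bv=\partial_1v_2-\partial_2v_1,
\]
so that $\curl\nabla^\perp=\Delta$ and $\curl(\bv^\perp)=\dv\bv$. Constants $C$ may change from line to line.

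\section{The Biot--Savart law in a bounded convex domain}\label{s2}

\subsection{The Dirichlet problem}
We quote the following from Fromm \cite[Corollary 1]{Fr}.

\begin{theorem}\label{fromm}
Let $\Omega\subset\R^2$ be open, bounded and convex.
\begin{itemize}
\item[(i)] For $1<r<\infty$, the map $\Delta:W^{1,r}_0\to W^{-1,r}$ is an isomorphism.
\item[(ii)] For $1<p\le2$, its inverse is bounded from $L^p$ to $W^{2,p}$.
\end{itemize}
\end{theorem}

Since the spaces in (i) are nested, the inverse does not depend on $r$. The Biot--Savart operator is $\bK:=\nabla^\perp\Delta^{-1}$.

\subsection{Tangential fields and gradients}
For $1<r<\infty$, the divergence free fields tangent to the boundary are those in
\[
\bL^r_\tau:=\{\bv\in\bL^r:\ (\bv,\nabla\varphi)=0\ \text{ for all }\varphi\in\C_c^\infty(\R^2)\}.
\]
Our test fields are the elements of $\V:=\nabla^\perp\D$.

\begin{lemma}\label{potentials}
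Let $1<r<\infty$.
\begin{itemize}
\item[(a)] We have $\bL^r_\tau=\nabla^\perp W^{1,r}_0$. Hence $\V$ is dense in $\bL^r_\tau$, the map $\bK:W^{-1,r}\to\bL^r_\tau$ is an isomorphism with inverse $\curl$, and
\begin{equation}\label{orth}
(\bv,\nabla\varphi)=0\qquad\text{if }\bv\in\bL^r_\tau,\quad \varphi\in\D',\quad \nabla\varphi\in\bL^{r'}.
\end{equation}
\item[(b)] If $\bF\in\bL^r$ and $\curl\bF=0$, then $\bF=\nabla\pi$ for a unique $\pi\in W^{1,r}$ of mean zero, and $\|\pi\|_{W^{1,r}}\le C\|\bF\|_r$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $0\in\Omega$.

(a) The closed space $\bL^r_\tau$ contains $\V$, hence also $\nabla^\perp W^{1,r}_0$. Conversely, the extension by zero of $\bv\in\bL^r_\tau$ is divergence free in $\R^2$, so it equals $\nabla^\perp\Psi$ with $\Psi\in W^{1,r}_{\mathrm{loc}}(\R^2)$. On the connected set $\R^2\setminus\overline\Omega$ the function $\Psi$ is a constant, which we take to be $0$. The dilates $\Psi(\lambda\,\cdot)$, $\lambda>1$, have compact support in $\Omega$ and tend to $\Psi$ in $W^{1,r}$ as $\lambda\downarrow1$. Thus $\Psi\in W_0^{1,r}$. The assertion on $\bK$ now follows from Theorem \ref{fromm}(i). Identity \eqref{orth} holds for $\bv\in\V$ and extends by density.

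(b) Mollifying $\bF(\lambda\,\cdot)$, $\lambda<1$, we approximate $\bF$ in $\bL^r$ by curl free fields that are smooth on $\overline\Omega$. These are gradients, and their mean zero potentials converge by Poincar\'e's inequality.
\end{proof}

\subsection{Admissible exponents}
We call $p\in(\frac43,\infty)$ \emph{admissible} for $\Omega$ if
\begin{equation}\label{adm}
\|\bK\omega\|_{\bW^{1,p}}\le C\|\omega\|_p\qquad\text{for all }\omega\in L^p.
\end{equation}
By Theorem \ref{fromm}(ii), every $p\in(\frac43,2]$ is admissible. Put $\rho=\max\{p,p'\}$. For $\frac43<p<2$ we have $p'<\frac{2p}{2-p}$. So for every admissible $p$, Rellich's theorem shows that
\begin{equation}\label{compact}
\bK:L^p\to\bL^{\rho}_\tau\quad\text{is compact.}
\end{equation}
The H\"older and Sobolev inequalities give
\begin{equation}\label{product}
\|a\,\bv\|_{s(p)}\le C\|a\|_p\|\bv\|_{\bW^{1,p}},\qquad
s(p):=\begin{cases}\frac{2p}{4-p},&\frac43<p<2,\\ \text{any }s\in[1,2),&p=2,\\ p,&p>2.\end{cases}
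\end{equation}
Statements involving $s(2)$ are meant for all $s\in[1,2)$, and it suffices to prove them for $s>1$. We may therefore always assume $1<s(p)\le p$.

\section{The Biot--Savart law in a rectangle}\label{s3}

In this section $\Omega=(0,L_1)\times(0,L_2)$ and $\T=\R^2/(2L_1\mathbb Z\times2L_2\mathbb Z)$.

\subsection{Reflection}
The Dirichlet eigenfunctions of $-\Delta$ are
\[
e_k(x)=\sin\frac{k_1\pi x_1}{L_1}\,\sin\frac{k_2\pi x_2}{L_2},\qquad k_1,k_2\ge1,
\]
with eigenvalues $\lambda_k$ comparable to $|k|^2$. If $\omega=\sum c_ke_k\in L^2$, then $\Psi:=\Delta^{-1}\omega=-\sum\lambda_k^{-1}c_ke_k$. Summed on all of $\R^2$, these series give the periodic extensions $\overline\omega$ and $\overline\Psi$ that are odd in each variable. Parseval's identity and $\sum\lambda_k^{-2}<\infty$ yield
\begin{equation}\label{reflect}
\Delta\overline\Psi=\overline\omega\ \text{ in }\R^2,\qquad
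\|\overline\Psi\|_{H^2(\T)}+\|\overline\Psi\|_{L^\infty(\T)}\le C\|\omega\|_2 .
\end{equation}

The periodic Calder\'on--Zygmund inequality \cite{CZ} states that the operators $\partial_i\partial_j\Delta^{-1}$ are bounded on the mean zero functions of $L^r(\T)$, for each $1<r<\infty$. Applying it to $\overline\omega$, and Poincar\'e's inequality to $\nabla\overline\Psi$, we obtain the following.

\begin{lemma}\label{rectadm}
Every $p\in[2,\infty)$ is admissible for a rectangle.
\end{lemma}

\begin{remark}
The same inequality proves Theorem \ref{fromm} for a rectangle, so \cite{Fr} is not needed there. Part (ii) follows as above, by density. For (i), let $\bF\in\D^2$. The odd extension of $\dv\bF$ is the divergence of a periodic field made of reflected copies of $\pm\bF$, whence $\|\bK\dv\bF\|_r\le C\|\bF\|_r$. By density, $\Delta:W_0^{1,r}\to W^{-1,r}$ is onto for every $r$, and by duality it is one-to-one.
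\end{remark}

\subsection{Splitting a velocity with bounded vorticity}
The next proposition takes the place of the $\mathrm{BMO}$ theory in \cite{BDT}.

\begin{proposition}\label{split}
Let $\omega\in L^\infty$ and $\bu=\bK\omega$. For every $N\ge1$ there is a field $\bv\in\C^\infty(\overline\Omega;\R^2)$ with
\[
\|\nabla\bv\|_\infty\le CN\|\omega\|_\infty,\qquad \|\bu-\bv\|_\infty\le C\e^{-N}\|\omega\|_\infty,
\]
where $C$ depends only on $L_1$ and $L_2$.
\end{proposition}

\begin{proof}
Assume $\|\omega\|_\infty=1$, so that $|\overline\omega|\le1$ on $\R^2$. Let $H_\sigma(x)=(4\pi\sigma)^{-1}\e^{-|x|^2/4\sigma}$ and $\bU_\sigma=\nabla^\perp H_\sigma*\overline\Psi$. Then $\bU_\sigma\to\bu$ in $\bL^2$ as $\sigma\downarrow0$, and by \eqref{reflect}
\[
\partial_\sigma\bU_\sigma=\nabla^\perp H_\sigma*\Delta\overline\Psi=\nabla^\perp H_\sigma*\overline\omega .
\]
By scaling, $\|\nabla^jH_\sigma\|_{L^1(\R^2)}=C_j\sigma^{-j/2}$. Since $\overline\omega$ and $\overline\Psi$ are bounded,
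\[
|\partial_\sigma\bU_\sigma|\le C\sigma^{-1/2},\qquad
|\partial_\sigma\nabla\bU_\sigma|\le C\sigma^{-1},\qquad |\nabla\bU_1|\le C .
\]
Take $\bv=\bU_\varepsilon$ with $\varepsilon=\e^{-2N}$. Integrating the first bound over $(0,\varepsilon)$ gives $|\bu-\bv|\le C\e^{-N}$. Integrating the second over $(\varepsilon,1)$ and using the third gives $|\nabla\bv|\le CN$.
\end{proof}

\section{The vorticity equation in a bounded convex domain}\label{s4}

We return to a general bounded convex $\Omega$.

\subsection{Weak formulation}
Let $p$ be admissible and $\omega\in\C([0,T];L^p_{\mathrm w})$. By \eqref{compact}, the field $\bu=\bK\omega$ belongs to $\C([0,T];\bL^\rho_\tau)$. We say that $\omega$ solves the vorticity equation with data $\omega_0,g$ if
\begin{equation}\label{vort}
(\omega(t),\varphi)=(\omega_0,\varphi)+\int_0^t\big[(\omega\bu,\nabla\varphi)+(g,\varphi)\big]\dd\sigma
\end{equation}
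for all $t\in[0,T]$ and $\varphi\in\D$.

\begin{proposition}\label{exist}
Let $p$ be admissible, $\omega_0\in L^p$ and $g\in L^1(0,T;L^p)$. Then \eqref{vort} has a solution $\omega\in\C([0,T];L^p_{\mathrm w})$ such that
\begin{equation}\label{bound}
\sup_{0\le t\le T}\|\omega(t)\|_m\le M_m:=\|\omega_0\|_m+\int_0^T\|g\|_m\dd\sigma
\end{equation}
for $m=p$, and also for $m=\infty$ if $M_\infty$ is finite.
\end{proposition}

\subsection{Proof of Proposition \ref{exist}}
\textsc{Step 1. The scheme.}
Fix $n\ge1$, put $t_k=kT/n$, and set $\omega_n(0)=\omega_0$. Suppose that $\omega_n(t_k)\in L^p$ is known. By Lemma \ref{potentials}(a) we can choose $\bv_k\in\V$ with
\begin{equation}\label{choice}
\|\bv_k-\bK\omega_n(t_k)\|_\rho\le1/n .
\end{equation}
This field is smooth, compactly supported and divergence free. Its flow $(X_t)_{t\in\R}$ therefore consists of measure preserving diffeomorphisms of $\Omega$. Set $\bu_n(t)=\bv_k$ on $[t_k,t_{k+1})$, and on $[t_k,t_{k+1}]$ define
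\begin{equation}\label{scheme}
\omega_n(t)=\omega_n(t_k)\circ X_{t_k-t}+\int_{t_k}^tg(\sigma)\circ X_{\sigma-t}\dd\sigma .
\end{equation}

Composition with $X_t$ preserves every Lebesgue norm, so $\omega_n$ satisfies \eqref{bound}. By \eqref{choice} and \eqref{compact}, $\|\bu_n(t)\|_\rho$ is then bounded. Since $\rho\ge p'$,
\begin{equation}\label{flux}
\|\omega_n(t)\bu_n(t)\|_1\le C\qquad\text{uniformly in $n$ and $t$.}
\end{equation}
For $\varphi\in\D$, a change of variables in \eqref{scheme} gives
\[
(\omega_n(t),\varphi)=(\omega_n(t_k),\varphi\circ X_{t-t_k})+\int_{t_k}^t(g(\sigma),\varphi\circ X_{t-\sigma})\dd\sigma .
\]
We differentiate this absolutely continuous function of $t$, using $\pt(\varphi\circ X_t)=(\bv_k\cdot\nabla\varphi)\circ X_t$. Integrating the result across the successive intervals, we find
\begin{equation}\label{vortn}
(\omega_n(t),\varphi)=(\omega_0,\varphi)+\int_0^t\big[(\omega_n\bu_n,\nabla\varphi)+(g,\varphi)\big]\dd\sigma,\qquad 0\le t\le T.
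\end{equation}

\smallskip\noindent
\textsc{Step 2. Compactness.}
The $\omega_n$ take values in the closed ball of radius $M_p$ in $L^p$. In the weak topology this ball is a compact metric space, with a metric built from countably many $\varphi\in\D$. For each such $\varphi$, the functions $t\mapsto(\omega_n(t),\varphi)$ are equicontinuous by \eqref{flux} and \eqref{vortn}. By the Arzel\`a--Ascoli theorem, a subsequence converges, uniformly in this metric, to some $\omega\in\C([0,T];L^p_{\mathrm w})$. The bounds \eqref{bound} define closed convex subsets of $L^p$, so they pass to $\omega$.

\smallskip\noindent
\textsc{Step 3. Passage to the limit.}
Fix $t<T$, and let $[t]_n$ be the last node $t_k\le t$. Since $[t]_n\to t$, uniform convergence gives $\omega_n([t]_n)\rightharpoonup\omega(t)$ in $L^p$. By \eqref{compact} and \eqref{choice},
\[
\bu_n(t)\to\bK\omega(t)=\bu(t)\qquad\text{strongly in }\bL^{p'}.
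\]
As $\omega_n(t)\rightharpoonup\omega(t)$ in $L^p$, it follows that $(\omega_n\bu_n,\nabla\varphi)\to(\omega\bu,\nabla\varphi)$ at every $t<T$. By \eqref{flux} and dominated convergence, \eqref{vortn} becomes \eqref{vort}. \qed

\section{Main results}\label{s5}

For $1<p<\infty$ let $\bV^{1,p}=\{\bv\in\bL^p_\tau:\curl\bv\in L^p\}$, with norm $\|\bv\|_p+\|\curl\bv\|_p$. On a rectangle let $\bV^{1,\infty}=\{\bv\in\bL^2_\tau:\curl\bv\in L^\infty\}$, with norm $\|\bv\|_\infty+\|\curl\bv\|_\infty$. This norm is equivalent to $\|\curl\bv\|_\infty$, by Lemma \ref{rectadm} and $W^{1,3}\subset L^\infty$. As usual, when $X$ is $\bV^{1,\infty}$ or $\bW^{1,\infty}$, the space $L^\infty(0,T;X)$ consists of the measurable fields on $\Omega\times(0,T)$ whose $X$ norm is essentially bounded in time.

We use the notion of solution introduced in \cite{BDT}.

\begin{definition}\label{defS}
Let $\frac43<p<\infty$, $\bu_0\in\bV^{1,p}$ and $\bff\in L^p(0,T;\bW^{1,p})$. A pair $(\bu,\pi)$ is an \emph{$(\mathrm S)_p$-weak solution} of \eqref{P} if $\bu(0)=\bu_0$, $\bu(t)\in\bV^{1,p}$ for every $t\in[0,T]$, and
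\begin{align}
&\bu\in\C\big([0,T];\bL_\tau^{\max\{2,p\}}\big)\cap L^\infty(0,T;\bV^{1,p}),\qquad \curl\bu\in\C([0,T];L^p_{\mathrm w}),\label{S1}\\
&\pt\bu,\ \nabla\pi\in L^p(0,T;\bL^{s(p)}),\label{S2}\\
&\pt\bu+(\bu\cdot\nabla)\bu+\nabla\pi=\bff\quad\text{in }L^p(0,T;\bL^{s(p)}),\text{ hence a.e.}\label{S3}
\end{align}
\end{definition}

\begin{theorem}[{\cite[Theorem 5.1]{BDT}}]\label{T1}
Let $\Omega\subset\R^2$ be open, bounded and convex, and let $\frac43<p\le2$. For all $\bu_0\in\bV^{1,p}$ and $\bff\in L^p(0,T;\bW^{1,p})$, problem \eqref{P} has an $(\mathrm S)_p$-weak solution.
\end{theorem}

\begin{proof}
We use only that $p$ is admissible. Let $\omega\in\C([0,T];L^p_{\mathrm w})$ be any solution of \eqref{vort} with $\omega_0=\curl\bu_0$ and $g=\curl\bff$. One exists by Proposition \ref{exist}. Put $\bu=\bK\omega$ and $s=s(p)$.

By Lemma \ref{potentials}(a), $\curl\bu=\omega$ and $\bu(0)=\bu_0$. By \eqref{adm}, $\bu$ is bounded and weakly continuous, hence measurable, with values in $\bW^{1,p}$. By \eqref{compact} it is continuous with values in $\bL^\rho_\tau$, and $\rho\ge\max\{2,p\}$. Thus $\bu(t)\in\bV^{1,p}$ for every $t$, and \eqref{S1} holds.

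By \eqref{product}, both $\omega\bu$ and $(\bu\cdot\nabla)\bu$ lie in $L^\infty(0,T;\bL^s)$. Since $s\le p$, equation \eqref{vort} says that
\[
\pt\omega=g-\dv(\omega\bu)\in L^p(0,T;W^{-1,s}).
\]
Applying the bounded operator $\bK:W^{-1,s}\to\bL^s_\tau$, we get $\pt\bu\in L^p(0,T;\bL^s)$. Therefore
\[
\bF:=\bff-\pt\bu-(\bu\cdot\nabla)\bu\in L^p(0,T;\bL^s).
\]
The product rule in $\bW^{1,p}\cap\bL^{p'}$ gives $(\bu\cdot\nabla)\bu=\frac12\nabla|\bu|^2+\omega\bu^\perp$. Hence, for almost every $t$,
\[
\curl\bF=g-\pt\omega-\dv(\omega\bu)=0 .
\]
By Lemma \ref{potentials}(b), $\bF=\nabla\pi$ with $\pi\in L^p(0,T;W^{1,s})$ of mean zero in space. This normalization makes $\pi$ independent of $s$. We have proved \eqref{S2} and \eqref{S3}.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.2]{BDT}}]\label{T2}
Let $\Omega=(0,L_1)\times(0,L_2)$ and $2<p\le\infty$. Let $\bu_0\in\bV^{1,p}$ and $\bff\in L^p(0,T;\bW^{1,p})$.
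\begin{itemize}
\item[(a)] If $p<\infty$, problem \eqref{P} has an $(\mathrm S)_p$-weak solution.
\item[(b)] If $p=\infty$, there is a pair $(\bu,\pi)$ with $\bu\in L^\infty(0,T;\bV^{1,\infty})$ that is an $(\mathrm S)_q$-weak solution for every $2<q<\infty$. It is unique, up to adding to $\pi$ a function that is constant in space.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of existence]
For (a), the exponent $p$ is admissible by Lemma \ref{rectadm}, so the preceding proof applies.

For (b), apply Proposition \ref{exist} with exponent $2$ to $\curl\bu_0$ and $\curl\bff$. By \eqref{bound} the solution $\omega$ is bounded, so $\bu=\bK\omega\in L^\infty(0,T;\bV^{1,\infty})$. Being bounded and weakly continuous in $L^2$, $\omega$ is weakly continuous in $L^q$ for every $2<q<\infty$. The preceding proof thus applies to this same $\omega$ with each exponent $q$, and always yields the same mean zero pressure.
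\end{proof}

\begin{proof}[Proof of uniqueness]
Let $(\bu,\pi)$ be the solution just constructed. An $(\mathrm S)_q$-weak solution with $q>2$ is also an $(\mathrm S)_2$-weak solution. We prove the stronger statement that every $(\mathrm S)_2$-weak solution $(\tilde\bu,\tilde\pi)$ with the same data has $\tilde\bu=\bu$. Then $\nabla\tilde\pi=\nabla\pi$ by \eqref{S3}.

By Lemma \ref{potentials}(a) and \eqref{reflect}, both velocities lie in $L^\infty(0,T;\bW^{1,2})$, hence in $L^\infty(0,T;\bL^4_\tau)$. Their difference $\bw=\tilde\bu-\bu$ satisfies
\begin{equation}\label{diff}
\pt\bw+(\tilde\bu\cdot\nabla)\bw+(\bw\cdot\nabla)\bu+\nabla(\tilde\pi-\pi)=0,
\end{equation}
with each term in $L^2(0,T;\bL^{4/3})$. The function $Y(t)=\|\bw(t)\|_2^2$ is continuous and $Y(0)=0$. Mollification in time shows that $Y$ is absolutely continuous, with $Y'=2(\pt\bw,\bw)$.

For $\mathbf a\in\bL^4_\tau$ and $\mathbf b,\mathbf c\in\bW^{1,2}$, identity \eqref{orth} with $\varphi=\mathbf b\cdot\mathbf c$ reads
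\begin{equation}\label{skew}
((\mathbf a\cdot\nabla)\mathbf b,\mathbf c)=-((\mathbf a\cdot\nabla)\mathbf c,\mathbf b).
\end{equation}
Pair \eqref{diff} with $\bw$. The second term vanishes by \eqref{skew} and the last by \eqref{orth}, so $\frac12Y'=-((\bw\cdot\nabla)\bu,\bw)$ for almost every $t$.

Fix such a $t$ and $N\ge1$, and let $\bv$ be the field that Proposition \ref{split} associates with $\bu(t)$. Write $\bu=\bv+(\bu-\bv)$ and apply \eqref{skew} to the second part only:
\begin{align*}
\tfrac12Y'&=-((\bw\cdot\nabla)\bv,\bw)+((\bw\cdot\nabla)\bw,\bu-\bv)\\
&\le\|\nabla\bv\|_\infty\,Y+\|\bw\|_2\|\nabla\bw\|_2\,\|\bu-\bv\|_\infty .
\end{align*}
The norms $\|\curl\bu\|_\infty$ and $\|\bw\|_{\bW^{1,2}}$ are bounded in time. Hence there is $A>0$, independent of $N$ and $t$, such that
\[
Y'\le ANY+A\e^{-N}\qquad\text{a.e. in }(0,T).
\]
This inequality no longer involves $\bv$, so the dependence of $\bv$ on $t$ is irrelevant. If $Y(t_0)=0$, Gronwall's lemma gives
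\[
Y(t)\le\frac1N\,\e^{AN(t-t_0)-N}\le\frac1N\qquad\text{for }t_0\le t\le\min\{t_0+1/A,\,T\}.
\]
Letting $N\to\infty$ shows that $Y$ vanishes on this interval. Starting from $t_0=0$, finitely many such intervals cover $[0,T]$.
\end{proof}

\section{Additional remarks}\label{s6}

\subsection{The exponent $p=\frac43$}
This exponent lies outside the two theorems, but \cite[Proposition 4.1]{BDT} provides a distributional solution for it. So does our scheme.

Here $\rho=4$, and $\bK:L^{4/3}\to\bL^4_\tau$ is bounded but not compact. Steps 1 and 2 of Section \ref{s4} are unchanged. Given $\delta>0$, split $(\omega_0,g)$ into a pair in $L^2\times L^1(0,T;L^2)$ and a pair with $M_{4/3}\le\delta$. Once the fields $\bv_k$ are fixed, \eqref{scheme} is linear in the data. So all the $\omega_n(t)$ lie within $L^{4/3}$ distance $\delta$ of one bounded subset of $L^2$. Since $\bK:L^2\to\bL^4$ is compact and $\delta$ is arbitrary, the fields $\bK\omega_n(t)$ form a relatively compact subset of $\bL^4$. This is all that Step 3 needs.

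We obtain $\bu\in\C([0,T];\bL^4_\tau)\cap L^\infty(0,T;\bW^{1,4/3})$ with $\bu(0)=\bu_0$. With $\bv=\nabla^\perp\varphi$, equation \eqref{vort} becomes
\[
\frac{\mathrm d}{\mathrm dt}(\bu,\bv)+((\bu\cdot\nabla)\bu,\bv)=(\bff,\bv)\qquad\text{for all }\bv\in\V .
\]
The same proposition of \cite{BDT} also lists $\pt\bu\in L^{4/3}(0,T;\bL^1)$. We make no claim about this property, since Theorem \ref{fromm}(i) excludes $r=1$.

\subsection{Other domains}
The proof of Theorem \ref{T2} applies to any bounded convex domain for which Lemma \ref{rectadm} and Proposition \ref{split} hold. The proposition holds whenever $\bK$ maps $L^\infty$ boundedly into the log-Lipschitz fields. Indeed, it suffices to extend $\bK\omega$ to $\R^2$ with a comparable modulus of continuity and to mollify at scale $\e^{-2N}$. For domains with non-obtuse corners the required elliptic estimates are proved in \cite{DT}. We have not tried to simplify them.

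\end{document}
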